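\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\title{Absence of Type I singularities for axially symmetric Navier--Stokes flows up to a slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $D\subset\mathbb R^3$ be a smooth bounded domain that is invariant under rotations about the $x_3$-axis and meets this axis. We study the Navier--Stokes system with Navier's boundary conditions:
\begin{align}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla P=0,\quad {\rm div}\,v&=0&&\text{in }D\times(0,T),\label{NS}\\
v\cdot n=0,\quad (2\mathbb D(v)n)_{\rm tan}+Av&=0&&\text{on }\partial D\times(0,T).\label{BC}
\end{align}
Here $n$ is the outer normal and $\mathbb D(v)$ is the symmetric part of $\nabla v$. The coefficient $A$ is a smooth field of linear maps of the tangent planes, which commutes with rotations about the axis and with reflections in planes containing it. No sign or size condition is imposed on $A$. Navier's friction law corresponds to $A=\alpha I$, total slip to $A=0$, and the condition ${\rm curl}\,v\times n=0$ to $A=2\nabla n$.

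Throughout the paper, $v$ is an axially symmetric solution that is smooth in $\overline D\times[0,T)$, with $T<\infty$. In cylindrical coordinates $(r,\theta,z)$ we write
$$v=b+v_\theta e_\theta,\qquad b=v_re_r+v_ze_z,\qquad \Gamma=rv_\theta .$$
We call $T$ a \textit{blow-up time} if $v$ is unbounded in $D\times[0,T)$. The points where the axis meets $\partial D$ are called \textit{poles}. Our aim is to show that the blow-up scenarios listed below, which have been excluded in the whole space, cannot occur in a container either. The difficulty lies at the poles, where the flow is neither an interior flow nor essentially planar.

Let us recall the situation in $\mathbb R^3$. Flows without swirl are globally regular \cite{La,UY}. In the presence of swirl, each of the Type I bounds
\begin{equation}\label{pointwise}
|v|\le \frac K{\sqrt{T-t}},\qquad |v|\le\frac Kr
\end{equation}
prevents blow-up, however large $K$ is. This is due to Chen, Strain, Tsai and Yau \cite{CSTY} and to Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}. Interior versions, with scale-invariant integrals in place of (\ref{pointwise}), are proved in \cite{SS09,Se}. Recently Q.~S.~Zhang \cite{Zh} showed that the one-sided bound $v_r\ge-K/\sqrt{T-t}$ is enough. For the condition $v_r\ge -M/r$ with $M<2$, see \cite{Pan,ZZ}. The one-sided results rest on the fact that a modulus of continuity of $\Gamma$ at the axis implies regularity. This was found in \cite{CFZ} for a H\"older modulus and in \cite{LZ} for the modulus $|\ln r|^{-2}$. The logarithmic condition was subsequently weakened in \cite{Wei,Pal,Quarter}.

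Less is known in the presence of a wall. With slip conditions, regular solutions have been constructed outside a cylinder \cite{AS} and in certain cusps \cite{Zcusp}. For domains that contain a part of the axis, or touch it at the vertex of a cone, there are global results under smallness conditions involving the swirl, see \cite{Za,cone,LYZ,Chan}. A flat wall with $A=0$ can be removed by reflection. For a curved wall or a wall with friction, we know of no result excluding a Type I singularity at a pole, even when $D$ is a ball.

We shall understand Type I in the following wide sense. Let $B(x_0,\rho)$ denote the ball of radius $\rho$ centered at $x_0$.

\begin{definition}\label{typeI}
The solution $v$ satisfies a Type I bound if there are $K<\infty$ and $p,q\in(1,\infty]$ with $3/p+2/q<2$ such that
\begin{equation}\label{scaled}
\|b\|_{L_q(t_0-\rho^2,t_0;L_p(D\cap B(x_0,\rho)))}\le K\rho^{\frac3p+\frac2q-1}
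\end{equation}
for all $x_0$ on the axis and all $0<\rho^2\le t_0<T$.
\end{definition}

The two bounds in (\ref{pointwise}) give (\ref{scaled}) with $(p,q)=(\infty,\frac32)$ and $(\frac74,\infty)$, respectively. The case $(2,\infty)$ is boundedness of the scaled kinetic energy, which holds if $v$ is bounded in the weak $L_3$ space. The case $(3,3)$ is boundedness of the cubic Caffarelli--Kohn--Nirenberg quantity.

The main result of the paper is as follows.

\begin{theorem}\label{main}
The time $T$ is not a blow-up time if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $v$ satisfies a Type I bound;
\item[(ii)] there are $K>0$ and $M<2$ such that
$$v_r\ge-\frac K{\sqrt{T-t}}-\frac Mr\qquad\text{in }D\times(0,T).$$
\end{enumerate}
\end{theorem}

Both parts are deduced from a criterion in which nothing is assumed about $b$.

\begin{theorem}\label{criterion}
There is $\varepsilon>0$, depending only on $D$, with the following property. If, for some $r_*\in(0,1)$,
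\begin{equation}\label{logmod}
|\Gamma(x,t)|\le\frac{\varepsilon}{|\ln r|^{2}}\qquad\text{whenever }0<r\le r_*,\ 0\le t<T,
\end{equation}
then $T$ is not a blow-up time.
\end{theorem}

The wall affects the whole space arguments in two ways. First, $\Gamma$ satisfies a Robin condition of uncontrolled sign, so that the usual maximum principle is lost. We replace it by a comparison principle whose error does not depend on the drift. Second, the quantities $\omega_r/r$ and $\omega_\theta/r$, $\omega={\rm curl}\,v$, on which \cite{CFZ,LZ} are based, do not vanish on the wall. We show that their boundary values are bounded \textit{linearly} by a norm that scales like $\|\nabla b\|_\infty$. We then truncate them at this level and estimate them in $L_4$ instead of $L_2$. With this exponent, interpolation with the kinetic energy closes the estimate. For plane flows, the wall vorticity is absorbed by interpolation in a similar way in \cite{CMR}.

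Our proof does not cover the no-slip condition, for which the wall vorticity is not of lower order. In that case regularity at a pole remains open even without swirl, cf.~\cite{Kang}.

\section{Preliminaries}

Constants $c_D$ depend only on $D$. Constants $C$ may also depend on $A$, on $T$, on the restriction of $v$ to $[0,T/2]$, and on the parameters in the hypotheses. Put
$$W=\frac{v_\theta}r,\qquad f=\frac{v_r}r,\qquad \Omega=\frac{\omega_\theta}r,\qquad J=\frac{\omega_r}r=-\partial_zW .$$
A smooth axially symmetric function is a smooth function of $(r^2,z)$. Hence these four functions are smooth in $\overline D\times[0,T)$.

At a pole, $n=\pm e_z$ and $b=0$. Near it, $\partial D$ is a graph $z=\vartheta(r^2)$ with smooth $\vartheta$. So there are finitely many poles, and if $d(x)$ is the distance to the nearest one, then
\begin{equation}\label{geom}
d+|n_r|\le c_Dr\qquad\text{on }\partial D .
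\end{equation}
It also follows that
$$D_5=\{X=(X',z)\in\mathbb R^4\times\mathbb R:\ (|X'|,0,z)\in D\}$$
is a smooth bounded domain. We regard axially symmetric functions as functions on $D_5$, with $r=|X'|$. The Laplacian of $\mathbb R^5$ acts on them as $\Delta_5=\Delta+\frac2r\partial_r$.

The following equations are standard, see for example \cite{CFZ}:
\begin{align}
\mathcal L\Gamma:=\Big(\partial_t+b\cdot\nabla-\Delta+\frac2r\partial_r\Big)\Gamma&=0,\label{eqG}\\
(\partial_t+b\cdot\nabla-\Delta_5)W&=-2fW,\label{eqW}\\
(\partial_t+b\cdot\nabla-\Delta_5)\Omega&=-2WJ,\label{eqO}\\
(\partial_t+b\cdot\nabla-\Delta_5)J&={\rm curl}\,(v_\theta e_\theta)\cdot\nabla f.\label{eqJ}
\end{align}
The singular drift is handled by the identity
\begin{equation}\label{axis}
\int_D\frac2r\,\partial_rg\,dx=\int_{\partial D}\frac{2n_r}r\,g\,dS-4\pi\int_{D\cap\{r=0\}}g\,dz,
\end{equation}
which holds for Lipschitz axially symmetric $g$.

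Let $\tau$ be a unit tangent to a meridian of $\partial D$. By symmetry, $e_\theta$ and $\tau$ are eigenvectors of $A$, and $\alpha=Ae_\theta\cdot e_\theta$ is smooth on $\partial D_5$. We have $2\mathbb D(v)n\cdot e_\theta=r\partial_nW$. Since $v\cdot n=0$, we also have $\pm\omega_\theta=2\mathbb D(v)n\cdot\tau+2b\cdot\partial_\tau n$. Thus (\ref{BC}) and (\ref{geom}) give
\begin{equation}\label{bc}
\partial_nW=-\alpha W,\qquad|\partial_n\Gamma|\le C|\Gamma|,\qquad|\omega_\theta|\le C|b|\qquad\text{on }\partial D .
\end{equation}
The energy identity, together with the Korn, trace and Gronwall inequalities, yields
\begin{equation}\label{energy}
\sup_{t<T}\|v(\cdot,t)\|_{L_2(D)}\le C .
\end{equation}

The next statement is our substitute for the maximum principle. It is proved in Appendix I.

\begin{lemma}\label{compare}
Let $0\le t_1<t_2<T$, $t_2-t_1\le1$, and $R_1,g>0$. Let $w$ be axially symmetric and continuous in $(\overline D\cap\{r\le R_1\})\times[t_1,t_2]$, with $\partial_tw,\nabla w,\nabla^2w$ locally bounded in $(\overline D\cap\{0<r<R_1\})\times(t_1,t_2)$. Assume that $\mathcal Lw\le0$ a.e., that $\partial_nw\le g$ on $\partial D$, and that $w\le0$ wherever $r=0$, $r=R_1$, or $t=t_1$. Then
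$$w\le c_D\,g\,(t_2-t_1)^{1/5}.$$
\end{lemma}

Apply the lemma to $w=\pm\Gamma-\sup|\Gamma(\cdot,t_1)|$, with $R_1$ large and $g=C\sup_{D\times[t_1,t_2]}|\Gamma|$. It shows that $\sup|\Gamma|$ at most doubles on time intervals of a fixed length. Therefore
\begin{equation}\label{Gbound}
|\Gamma|\le C\qquad\text{in }D\times[0,T).
\end{equation}

Next, we introduce the stream function. The extension of $b$ by zero is divergence free in $\mathbb R^3$. So there is a Lipschitz function $\psi(r,z)$, vanishing on the axis, with $\partial_r\psi=rv_z$ and $\partial_z\psi=-rv_r$ in $D$, and with $\nabla\psi=0$ outside $D$. For $\varphi=\psi/r^2$ we find
\begin{equation}\label{phi}
f=-\partial_z\varphi,\qquad v_z=2\varphi+r\partial_r\varphi,\qquad-\Delta_5\varphi=\Omega\qquad\text{in }D .
\end{equation}
The function $\psi$ is constant on each component of $\partial D$, and this constant is zero if the component contains a pole. Near a pole we have $\varphi=-\int_{\vartheta(r^2)}^zf\,dz'$, and near other points of the axis we have $\varphi=\int_0^1v_z(sr,z)s\,ds$. Hence $\varphi$ is smooth in $\overline D$. Hardy's inequality in the variable $r^2$ gives
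\begin{equation}\label{phiL2}
\|\varphi\|_{L_2(\mathbb R^3)}\le\|b\|_{L_2(D)} .
\end{equation}

Let $R=\max_{\overline D}r$, and put
$$\lambda=\ln(eR/r),\qquad H=r^{-2}\lambda^{-2}.$$
Then $H\in L_1(D)$. Since $rH=\partial_r(1/\lambda)$, integration by parts gives Leray's inequality
\begin{equation}\label{Leray}
\int_DHg^2\,dx\le4\int_D|\nabla g|^2dx
\end{equation}
for Lipschitz $g$ vanishing on $\partial D$. The following elliptic estimates are proved in Appendix II.

\begin{lemma}\label{elliptic}
At each time,
\begin{align}
\int_D|\nabla^2\varphi|^4dx&\le c_D\int_D\Omega^4dx+c_D\|b\|_{L_2}^4,\label{ell1}\\
\int_DH\lambda^{-4}|\nabla^2\varphi|^4dx&\le c_D\int_DH\Omega^4dx+c_D\|b\|_{L_2}^4.\label{ell2}
\end{align}
\end{lemma}

\section{Boundary values}

We measure the size of the solution by the non-decreasing function
$$L(t)=1+\frac2T+\sup_{D\times[0,t]}|\nabla\varphi| .$$
Since $\varphi$ vanishes at the poles and $r\le d$, it follows from (\ref{phi}) that
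\begin{equation}\label{bL}
|f|\le L(t),\qquad|b|\le c_DL(t)\,d\qquad\text{in }D\times[0,t].
\end{equation}

\begin{pro}\label{wall}
There is $C_1\ge1$ such that, for all $t<T$,
$$|W|+|\Omega|+|J|\le C_1L(t)\qquad\text{on }\partial D\times\{t\}.$$
\end{pro}

\begin{proof}
The bound for $\Omega$ follows from (\ref{bc}), (\ref{bL}) and (\ref{geom}). Write $e_z=n_zn+\tau_z\tau$ and note that $|\tau_z|=|n_r|\le c_Dr$. By (\ref{bc}),
$$|J|=|\partial_zW|\le C(|W|+r|\nabla W|)\qquad\text{on }\partial D .$$
So it suffices to estimate $|W|+r|\nabla W|$ at a point $(X_0,t_0)$ with $X_0\in\partial D_5$ and $t_0\ge T/2$.

Let $r_0=r(X_0)$, $L=L(t_0)$, and
$$\rho=\frac1{L^{1/2}+Lr_0},\qquad Q=\big(D_5\cap B(X_0,\rho)\big)\times(t_0-\rho^2,t_0).$$
Then $\rho^2\le\min(1,T/2)$. In $Q$ we have $d\le c_Dr_0+\rho$, and so (\ref{bL}) gives
$$\rho|b|+\rho^2|f|\le c_D\qquad\text{in }Q .$$
Thus, after $Q$ is rescaled to unit size, (\ref{eqW}) becomes a heat equation with uniformly bounded lower order coefficients. The boundary and the Robin condition in (\ref{bc}) are uniformly smooth. For such a problem, the supremum of a solution and of its gradient over a smaller cylinder is bounded by the $L_1$-norm of the solution. This follows from the local maximum estimate and the local $W^{2,1}_s$-estimate with $s>7$, see \cite[Chapters VI, VII]{Lieb}. Since $|W|\le Cr^{-2}$ by (\ref{Gbound}), and $r^{-2}$ is locally integrable in $\mathbb R^5$, we obtain
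$$|W(X_0,t_0)|+\rho|\nabla W(X_0,t_0)|\le\frac C{\rho^{7}}\int_Q|W|\,dX\,dt\le\frac C{(r_0+\rho)^2}.$$
If $r_0\le L^{-1/2}$, then $\rho\ge\frac12L^{-1/2}$. So $r_0+\rho\ge\frac12L^{-1/2}$ in all cases. It follows that $|W(X_0,t_0)|\le CL$ and
$$r_0|\nabla W(X_0,t_0)|\le C\,\frac{L^{1/2}r_0+Lr_0^2}{(r_0+\rho)^2}\le CL .$$
\end{proof}

\section{Vorticity estimates}

Here we prove Theorem \ref{criterion}. We may assume $\varepsilon\le1$. Since $\lambda/|\ln r|\to1$ as $r\to0$, bounds (\ref{logmod}) and (\ref{Gbound}) imply
\begin{equation}\label{swirl}
|W|\le2\varepsilon H+C,\qquad v_\theta^2\le4\varepsilon^2H\lambda^{-2}+C\qquad\text{in }D\times[0,T).
\end{equation}
Fix $t_*<T$ and put
$$k=C_1L(t_*),\qquad\Omega_k=(|\Omega|-k)_+,\qquad J_k=(|J|-k)_+,\qquad Z=\Omega_k^4+J_k^4 .$$
By Proposition \ref{wall}, $\Omega_k$ and $J_k$ vanish on $\partial D\times[0,t_*]$. Below, $t\le t_*$, all integrals are taken over $D$, and no constant depends on $t_*$.

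Multiply (\ref{eqO}) by $\Omega_k^3\,{\rm sign}\,\Omega$ and integrate. By (\ref{axis}), the term $-\frac2r\partial_r\Omega$ makes a non-negative contribution to the left hand side. Using $|J|\le J_k+k$ and Young's inequality, we get
\begin{equation}\label{Oest}
\frac14\frac d{dt}\int\Omega_k^4+\frac34\int|\nabla(\Omega_k^2)|^2\le2\int|W||J|\Omega_k^3\le\int(c_D\varepsilon H+C)(Z+k^4).
\end{equation}

Now multiply (\ref{eqJ}) by $g=J_k^3\,{\rm sign}\,J$. Since $g=0$ on $\partial D$,
$$\int g\,{\rm curl}\,(v_\theta e_\theta)\cdot\nabla f=\int v_\theta e_\theta\cdot(\nabla g\times\nabla f).$$
Here $|\nabla g|=\frac32J_k|\nabla(J_k^2)|$ and $|\nabla f|\le|\nabla^2\varphi|$. Hence
\begin{equation}\label{Jest}
\frac14\frac d{dt}\int J_k^4+\frac12\int|\nabla(J_k^2)|^2\le\frac94\int v_\theta^2J_k^2|\nabla^2\varphi|^2 .
\end{equation}
By (\ref{swirl}), the last integral is at most
$$2\varepsilon^2\int\big(HJ_k^4+H\lambda^{-4}|\nabla^2\varphi|^4\big)+C\int\big(J_k^4+|\nabla^2\varphi|^4\big).$$
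We estimate the terms containing $\varphi$ by Lemma \ref{elliptic}, using (\ref{energy}) and $\Omega^4\le8(\Omega_k^4+k^4)$. Recall that $H\in L_1(D)$ and $k\ge1$. The sum of (\ref{Oest}) and (\ref{Jest}) then gives
$$\frac14\frac d{dt}\int Z+\frac12\int\big(|\nabla(\Omega_k^2)|^2+|\nabla(J_k^2)|^2\big)\le c_D\varepsilon\int HZ+C\int Z+Ck^4 .$$
Choose $\varepsilon$ so that $8c_D\varepsilon\le1$. By (\ref{Leray}), the first term on the right is absorbed into the left hand side. Since $Z\le\Omega^4+J^4\le C$ at $t=0$, Gronwall's lemma yields $\int Z\le Ck^4$. Consequently,
\begin{equation}\label{OL}
\|\Omega(\cdot,t)\|_{L_4(D)}\le CL(t_*)\qquad\text{for }t\le t_* .
\end{equation}

On the other hand, the Gagliardo--Nirenberg inequality in $D$ reads
$$\|\nabla\varphi\|_{L_\infty}\le c_D\|\nabla^2\varphi\|_{L_4}^{10/11}\|\varphi\|_{L_2}^{1/11}+c_D\|\varphi\|_{L_2}.$$
Combining it with (\ref{ell1}), (\ref{phiL2}), (\ref{energy}) and (\ref{OL}), we arrive at
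$$L(t_*)\le CL(t_*)^{10/11}.$$
Thus $L$ is bounded on $[0,T)$, and by (\ref{bL}) so are $b$ and $f$. By Proposition \ref{wall}, $W$ is bounded on the wall. The maximum principle for (\ref{eqW}) in $D_5$ now shows that $W$ is bounded. So $v=b+rWe_\theta$ is bounded, and Theorem \ref{criterion} is proved. $\Box$

\section{Scaling}

It remains to verify (\ref{logmod}) under each of the conditions of Theorem \ref{main}. To this end, we study the bounded non-decreasing function
$$m(\rho)=\sup\{|\Gamma(x,t)|:\ x\in D,\ r\le\rho,\ 0\le t<T\}.$$

\begin{pro}\label{decay1}
Assume that $v$ satisfies a Type I bound. Then there are $\delta\in(0,1)$ and $\rho_0>0$ such that
$$|\Gamma(x,t)|\le(1-\delta)\,m(4\rho)$$
whenever $x\in D$, $r\le\rho\le\rho_0$, and $T/2\le t<T$.
\end{pro}

We argue by rescaling. As in \cite{SS13}, the limit domain is either the whole space or a half space. The treatment of the divergence free drift in Step 2 is of the kind used in \cite{CSTY,NU}.

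\begin{proof}
Suppose that the statement is false. Then, for $\delta_j=1/j$, there are $\rho_j\le j^{-2}$, $t_j\ge T/2$, and $x_j\in D$ with $r(x_j)\le\rho_j$ such that $|\Gamma(x_j,t_j)|>(1-\delta_j)m(4\rho_j)$.

\textsc{Step 1: the rescaled functions.} Let $\bar x_j$ be the projection of $x_j$ onto the axis. We let $G_j=(D-\bar x_j)/\rho_j$ and
$$y=\frac{x-\bar x_j}{\rho_j},\quad s=\frac{t-t_j}{\rho_j^2},\quad b_j(y,s)=\rho_jb(x,t),\quad u_j(y,s)=\pm\frac{\Gamma(x,t)}{m(4\rho_j)} .$$
The sign is chosen so that $u_j(y_j,0)>1-\delta_j$, where $y_j$ is the image of $x_j$; note that $|y_j|\le1$. Until the end of the proof, $r$ refers to the variable $y$, and $B(\varrho)=B(0,\varrho)$. In $B(4)$ we have $|u_j|\le1$, and
$$|\partial_nu_j|+|n_r|/r\le C\rho_j\qquad\text{on }\partial G_j\cap B(4).$$
By (\ref{scaled}), $b_j$ is bounded in $L_q(I;L_p(G_j\cap B(4)))$ for every bounded interval $I\subset(-\infty,0)$.

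Since $G_j$ is a dilation of $D$ by a factor at least one, the inequalities
\begin{equation}\label{uniform}
\|g\|_{L_6(G_j)}\le c_D\|g\|_{W^1_2(G_j)},\qquad\|g\|_{L_1(\partial G_j)}\le c_D\|g\|_{W^1_1(G_j)}
\end{equation}
hold uniformly in $j$. Along a subsequence, $G_j$ converges locally to a domain $G$. If $d(x_j)/\rho_j\to\infty$, then $G=\mathbb R^3$. Otherwise, $G$ is a half space bounded by a horizontal plane, with $0\in\overline G$.

Put
$$\widetilde w_j=-\ln\big(2(1+\delta_j-u_j)\big),\qquad w_j=(\widetilde w_j)_+,\qquad\ell_j=\ln\frac1{2\delta_j}.$$
In $G_j\cap B(4)$, the function $w_j$ vanishes near the axis and satisfies
\begin{equation}\label{large}
0\le w_j\le\ell_j,\qquad w_j(y_j,0)\ge\ell_j-\ln2 .
\end{equation}
The rescaled operator $\mathcal L$ maps $\widetilde w_j$ to $-|\nabla\widetilde w_j|^2$, and $|\partial_n\widetilde w_j|\le C\rho_j/\delta_j\le1$ for large $j$. Let $\eta\ge0$ be Lipschitz and supported in $B(4)$. Testing with $\eta\min(1,w_j/\epsilon)$ and letting $\epsilon\to0$, we obtain
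\begin{equation}\label{sub}
\int_{G_j}\Big[\Big(\partial_sw_j+b_j\cdot\nabla w_j+\frac2r\partial_rw_j+|\nabla w_j|^2\Big)\eta+\nabla w_j\cdot\nabla\eta\Big]dy\le\int_{\partial G_j}\eta\,dS .
\end{equation}
In what follows, both drift terms are always integrated by parts, using $b_j\cdot n=0$ and (\ref{axis}). All cut-off functions $\zeta$ are smooth and radial in $y$, so that $|\partial_r\zeta|/r\le\sup|\nabla^2\zeta|$.

\textsc{Step 2: a local bound.} Let $p',q'<\infty$ be the exponents conjugate to $p,q$. Denote by $\|\cdot\|_\varrho$ the norm of $L_{q'}(-\varrho^2,0;L_{p'}(G_j\cap B(\varrho)))$. We claim that
\begin{equation}\label{Moser}
w_j(y_j,0)\le C\big(1+\|w_j^2\|_2^{1/2}\big).
\end{equation}

Let $k\ge2$ and $1\le\varrho'<\varrho\le2$. Take a standard cut-off function $\zeta$ that equals one in $B(\varrho')\times(-\varrho'^2,0)$ and vanishes near the parabolic boundary of $B(\varrho)\times(-\varrho^2,0)$. Use (\ref{sub}) with $\eta=kw_j^{k-1}\zeta^2$, and write $g=w_j^{k/2}$. The term with $b_j$, integrated in time, is at most $C(\varrho-\varrho')^{-1}\|g^2\|_\varrho$ by H\"older's inequality. By (\ref{uniform}), the boundary terms are at most
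$$Ck\int_{\partial G_j}(g^2+1)\zeta^2dS\le\frac14\int_{G_j}|\nabla(g\zeta)|^2dy+Ck^2\int_{G_j}g^2\zeta^2dy+Ck .$$
Therefore
$$\sup_s\int_{G_j}(g\zeta)^2dy+\int\!\!\int_{G_j}|\nabla(g\zeta)|^2dy\,ds\le\frac{Ck^2}{(\varrho-\varrho')^2}\big(1+\|w_j^k\|_\varrho\big).$$
Put $\chi=\frac13(5-\frac3p-\frac2q)$. Then $\chi>1$ and $\frac3{2\chi p'}+\frac2{2\chi q'}=\frac32$, with $2\chi p'$ and $2\chi q'$ greater than two. By (\ref{uniform}) and interpolation, the left hand side controls the square of the norm of $g\zeta$ in $L_{2\chi q'}(L_{2\chi p'})$. Thus
$$\|w_j^{k\chi}\|_{\varrho'}^{1/\chi}\le\frac{Ck^2}{(\varrho-\varrho')^2}\big(1+\|w_j^k\|_\varrho\big).$$
Iteration with $k=2\chi^i$ and $\varrho=1+2^{-i}$, $i\ge0$, gives (\ref{Moser}).

\textsc{Step 3: the ancient limit.} Let $U_j=w_j/\ell_j$, so that $0\le U_j\le1$, and let $I\subset(-\infty,0)$ be a bounded interval. Take $\eta=\zeta^2(y)$ in (\ref{sub}), with $\zeta=1$ in $B(3)$, and now keep the term $|\nabla w_j|^2\eta$. This gives
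$$\int_I\int_{G_j\cap B(3)}|\nabla w_j|^2dy\,ds\le C(I)\,\ell_j .$$
Hence the $L_2$-norm of $\nabla U_j$ over the same set tends to zero.

Let $a_j(s)$ be the mean value of $U_j(\cdot,s)$ over a fixed ball compactly contained in the convex set $G\cap B(3)$. We apply the Poincar\'e inequality on convex compact subsets exhausting this set, and use $|U_j-a_j|\le1$ on the remainder. It follows that
\begin{equation}\label{osc}
\|U_j-a_j\|_{L_\beta((G_j\cap B(3))\times I)}\to0\qquad\text{for every }\beta<\infty .
\end{equation}
Along a subsequence, $a_j$ converges weakly-$*$ on bounded intervals to a function $a:(-\infty,0)\to[0,1]$.

Fix a smooth radial $\eta\ge0$, supported in $B(3)$ and positive in $B(2)$. Since $\int_{G_j}b_j\cdot\nabla\eta\,dy=0$, we have
$$\int_{G_j}U_j\,b_j\cdot\nabla\eta\,dy=\int_{G_j}(U_j-a_j)\,b_j\cdot\nabla\eta\,dy,$$
and this tends to zero in $L_1(I)$ by (\ref{osc}). Divide (\ref{sub}) by $\ell_j$ and drop the quadratic term. The boundary terms are $O(\rho_j+1/\ell_j)$. In the limit we find, in the sense of distributions on $(-\infty,0)$,
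$$a'\int_G\eta\,dy\le a\int_G\frac2r\,\partial_r\eta\,dy=-4\pi a\int_{G\cap\{r=0\}}\eta\,dy_3 .$$
The last integral is positive for both types of $G$. Thus $e^{cs}a(s)$ is non-increasing for some $c>0$. This function is non-negative and tends to zero as $s\to-\infty$, and so $a=0$.

Since $0\le a_j\le1$, it follows that $a_j\to0$ in $L_\beta(-4,0)$ for all $\beta<\infty$. Together with (\ref{osc}), this gives $\|U_j^2\|_2\to0$. Then $w_j(y_j,0)=o(\ell_j)$ by (\ref{Moser}), which contradicts (\ref{large}).
\end{proof}

\section{Barriers}

Under condition (ii), the rescaled drifts need not be bounded in any norm. As in \cite{Zh}, we compare $\Gamma$ with functions of $r$ and $t$ only. They do not satisfy the boundary condition, and the resulting error is controlled by Lemma \ref{compare}.

\begin{pro}\label{decay2}
Assume that condition (ii) of Theorem \ref{main} holds. Then there are $\delta,\sigma\in(0,1)$ and $N>1$ such that
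$$|\Gamma(x,t_0)|\le(1-\delta)\,m(N\rho)+C\rho^{2/5}$$
whenever $x\in D$, $r\le\sigma\rho$, $\rho^2\le\min(1,T/2)$, and $T/2\le t_0<T$.
\end{pro}

\begin{proof}
We may assume that $1\le M<2$. Put
$$\gamma=1-\frac M2,\qquad\sigma=\frac\gamma{16(K+1)},\qquad N=2K+1,\qquad\bar m=m(N\rho),$$
and let $\xi=r/\rho$, $s=(t-t_0)/\rho^2$. If $\Lambda(\xi,s)$ is non-decreasing in $\xi$, then condition (ii) gives, for $s<0$,
$$\rho^2\mathcal L\Lambda\ge\mathcal M\Lambda:=\Lambda_s-\Lambda_{\xi\xi}-\Big(\frac{M-1}\xi+\frac K{\sqrt{-s}}\Big)\Lambda_\xi .$$
By (\ref{geom}), $|\partial_n\Lambda|\le c_D\,\xi\Lambda_\xi$. For both barriers below, this is bounded independently of $\rho$. Also $|\partial_n\Gamma|\le C$ by (\ref{bc}) and (\ref{Gbound}).

The first barrier is
$$\Lambda^1=\Big(\frac\xi{4\sigma}\Big)^\gamma-1-2s,\qquad0\le\xi\le4\sigma,\quad-1\le s\le-\tfrac12 .$$
It is non-negative, and it is at least one for $s=-1$ and for $\xi=4\sigma$. Moreover,
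$$\mathcal M\Lambda^1\ge-2+\Big(\frac\xi{4\sigma}\Big)^\gamma\,\frac{\gamma(\gamma-2K\xi)}{\xi^2}\ge-2+\frac{\gamma^2}{32\sigma^2}\ge0 .$$
Lemma \ref{compare}, applied to $\pm\Gamma-\bar m\Lambda^1$, shows that
\begin{equation}\label{half}
|\Gamma|\le2^{-\gamma}\bar m+E\qquad\text{for }\xi\le2\sigma,\ s=-\tfrac12,
\end{equation}
where $E=C\rho^{2/5}$.

The second barrier carries this gain up to $s=0$. Let $\zeta(y)=1$ for $y\le1$ and $\zeta(y)=0$ for $y\ge2$. For $1<y<2$, let $\zeta=h^2$ with $h=1-(y-1)^2$. On this interval, $\zeta''=8-12h$ and $|\zeta'|\le4h$. Since $13h^2-20h+8>0$, we have
\begin{equation}\label{zeta}
13\zeta+\zeta''-2|\zeta'|\ge0\qquad\text{a.e. in }\mathbb R .
\end{equation}
For $-\frac12\le s\le0$ and $0\le\xi\le N$, define
$$a(s)=2K\sqrt{-s}\,(1+2s),\qquad c(s)=(1-2^{-\gamma})\,e^{-13(s+1/2)/\sigma^2},$$
$$\Lambda^2=1-c(s)\,\zeta\Big(\frac{\xi-a(s)}\sigma\Big).$$
Then $0\le a\le2K$, $a(-\frac12)=a(0)=0$, and $a'+K/\sqrt{-s}=6K\sqrt{-s}\le1/\sigma$. Wherever $\zeta'\ne0$, we have $\xi\ge\sigma$ and hence $(M-1)/\xi\le1/\sigma$. So, by (\ref{zeta}),
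$$\mathcal M\Lambda^2\ge\frac{c(s)}{\sigma^2}\big(13\zeta+\zeta''-2|\zeta'|\big)\ge0 .$$

The function $\pm\Gamma-\bar m\Lambda^2-E$ is non-positive on the axis. It is non-positive for $\xi=N$, where $\Lambda^2=1$. By (\ref{half}), it is also non-positive for $s=-\frac12$. Lemma \ref{compare} now gives
$$|\Gamma|\le(1-c(0))\,\bar m+C\rho^{2/5}\qquad\text{for }\xi\le\sigma,\ s=0 .$$
This is the required bound, with $\delta=c(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\le T/2$ we have $|\Gamma|\le Cr^2$. So, by Proposition \ref{decay1} in case (i) and by Proposition \ref{decay2} in case (ii), there are $\kappa,\delta\in(0,1)$ such that
$$m(\kappa\rho)\le(1-\delta)\,m(\rho)+C\rho^{2/5}$$
for all small $\rho$. Iterating this inequality, we find $m(\rho)\le C\rho^\beta$ with some $\beta>0$. Hence (\ref{logmod}) holds for sufficiently small $r_*$, and Theorem \ref{criterion} applies.
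\end{proof}

\section{Appendix I}

We prove Lemma \ref{compare}. For $k>0$, let $w_k=(w-k)_+$, extended by zero to $r\ge R_1$. This function vanishes near the axis, near $r=R_1$, and at $t=t_1$. Multiply the inequality $\mathcal Lw\le0$ by $w_k$ and integrate over $D$. The term containing $b$ disappears, since ${\rm div}\,b=0$ and $b\cdot n=0$. By (\ref{axis}) and (\ref{geom}),
$$\frac12\frac d{dt}\int_Dw_k^2\,dx+\int_D|\nabla w_k|^2dx\le\int_{\partial D}(c_Dw_k^2+gw_k)\,dS .$$
By the trace inequality in $W^1_1(D)$ and Young's inequality, the right hand side is at most
$$\frac12\int_D|\nabla w_k|^2dx+c_D\int_Dw_k^2\,dx+c_Dg^2\,\big|\{w_k(\cdot,t)>0\}\big| .$$

Let $\mu(k)$ be the space-time measure of $\{w_k>0\}$. Gronwall's lemma and the parabolic embedding theorem give
$$\|w_k\|^2_{L_{10/3}(D\times(t_1,t_2))}\le c_Dg^2\mu(k).$$
Hence
$$\mu(l)\le c_D\Big(\frac g{l-k}\Big)^{10/3}\mu(k)^{5/3}\qquad\text{for }l>k>0 .$$
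By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, $\mu$ vanishes at the level $k+c_Dg\,\mu(k)^{1/5}$. It remains to use $\mu(k)\le|D|(t_2-t_1)$ and to let $k\to0$. $\Box$

\section{Appendix II}

We prove Lemma \ref{elliptic} by a splitting that goes back to Stein \cite{St}. Two classical facts on the Dirichlet problem for $\Delta_5$ in $D_5$ are used, see \cite{GT}. The first is the $W^2_4$-estimate. The second is the bound
\begin{equation}\label{Green}
|\nabla_X^2\mathcal G(X,Y)|\le c_D|X-Y|^{-5}
\end{equation}
for the Green function, which follows from $0\le\mathcal G\le c|X-Y|^{-3}$ and the Schauder estimates. Note that the norm of the three-dimensional Hessian of an axially symmetric function does not exceed that of the five-dimensional one.

We first remove the boundary values. If a component $S$ of $\partial D$ contains a pole, then $\varphi=0$ on $S$. Otherwise, $\varphi=c_S/r^2$ on $S$ and in the adjacent component of $\mathbb R^3\setminus\overline D$. By (\ref{phiL2}), $|c_S|\le c_D\|b\|_{L_2}$. Cutting off $c_S/r^2$ near each such $S$, we obtain a function $\varphi^0$ that agrees with $\varphi$ on $\partial D$, vanishes in a fixed neighborhood of the axis, and satisfies $\|\varphi^0\|_{C^2}\le c_D\|b\|_{L_2}$. Since $H\in L_1(D)$, it suffices to prove both estimates, without their last terms, for
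$$\Phi=\varphi-\varphi^0,\qquad F=-\Delta_5\Phi$$
in place of $\varphi$ and $\Omega$.

For $i\ge0$, let $r_i=2^{-i}R$, $D^i=D\cap\{r_{i+1}<r\le r_i\}$, and
$$a_i=\Big(\int_{D^i}|\nabla^2\Phi|^4\,\frac{dx}{r^2}\Big)^{1/4},\qquad e_i=\Big(\int_{D^i}F^4\,\frac{dx}{r^2}\Big)^{1/4}.$$
We claim that
\begin{equation}\label{dyadic}
a_i\le c_D\sum_{j\ge0}\min(1,16^{i-j})\,e_j .
\end{equation}
To see this, write $\Phi=\sum_j\Phi_j$, where $\Phi_j$ is the Green potential in $D_5$ of $F_j=F\,1_{D^j}$. For $|i-j|\le1$, the $W^2_4$-estimate shows that $\Phi_j$ contributes at most $c_De_j$ to $a_i$. Let $|i-j|\ge2$ and $\varrho=\max(r_i,r_j)$. By (\ref{Green}), in $D^i$ we have
$$|\nabla^2\Phi_j(r,z)|\le c_D\int_{r_{j+1}}^{r_j}\int_{\mathbb R}\frac{|F_j(r',z')|}{(\varrho+|z-z'|)^5}\,dz'\,r'^3dr' .$$
By Young's inequality in $z$ and H\"older's inequality in $r'$, the $L_4(\mathbb R)$-norm of the right hand side is at most $c_D(r_j/\varrho)^4e_j$. Since $dx/r^2=d\theta\,dz\,dr/r$, this proves (\ref{dyadic}).

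Estimate (\ref{ell1}) is equivalent to
$$\|(2^{-i/2}a_i)\|_{\ell_4}\le c_D\|(2^{-j/2}e_j)\|_{\ell_4}.$$
This follows from (\ref{dyadic}), because the sequence $2^{-l/2}\min(1,16^l)$, $l\in\mathbb Z$, is summable.

In $D^i$, the weight $\lambda$ is comparable with $i+1$. Put $E_j=(j+1)^{-1/2}e_j$. Then (\ref{ell2}) is equivalent to
$$\|((i+1)^{-3/2}a_i)\|_{\ell_4}\le c_D\|(E_j)\|_{\ell_4}.$$
By (\ref{dyadic}),
$$(i+1)^{-3/2}a_i\le\frac{c_D}{i+1}\sum_{j\le i}E_j+c_D\sum_{j>i}16^{i-j}(j-i+1)^{1/2}E_j .$$
The first term is estimated in $\ell_4$ by Hardy's inequality for sequences, and the second by Young's inequality. Lemma \ref{elliptic} is proved. $\Box$

\end{document}
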